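# Exact threshold and vortex formation in the quantum Kelvin-Helmholtz instability of two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical velocity of the Kelvin-Helmholtz instability in the full Bogoliubov-de Gennes model of two-component condensates, for arbitrary masses, interface thickness and Mach number. The flow is dynamically unstable if and only if the relative velocity exceeds a threshold given by an explicit variational formula. A free interface is unstable at every nonzero relative velocity. For a mirror-symmetric mixture the threshold is exactly twice the Landau velocity of the interface at rest, and in a channel it is also the threshold of nonlinear stability. For the symmetric free interface we construct exact Gross-Pitaevskii solutions that leave the flat state and bring in one singly quantized vortex per wavelength in each component.

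## I. INTRODUCTION

When two fluids slide past each other, the pressure drop over a crest of their interface tends to raise the crest further. Gravity and interface tension resist this, and the Kelvin-Helmholtz instability (KHI) sets in above a critical relative velocity. Kelvin's formula for this velocity assumes incompressible fluids and an infinitely thin interface. These assumptions matter. A compressible vortex sheet without tension, for example, has no growing two-dimensional modes when the flow is sufficiently supersonic [1].

In superfluids the KHI was observed in $^3$He [2], where a dynamic and a thermodynamic (Landau) threshold must be distinguished [3]. Takeuchi *et al.* [4] brought the problem to phase-separated Bose-Einstein condensates. They derived a Kelvin-type dispersion relation for a sharp interface and computed the Bogoliubov-de Gennes (BdG) spectrum numerically. Their Gross-Pitaevskii (GP) simulations showed crests and troughs shedding singly quantized vortices. Later work followed the crossover to the counter-superflow instability [5] and classified the patterns by the Weber number [6]. The most unstable wave number was found to change from a quadratic to a linear function of the velocity [5,7]. The instability has since been seen in a spinor condensate [8].

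The analytic thresholds in this literature concern sharp interfaces [3,4], uniform mixtures [9], or the hydrodynamic limit [10]. The rigorous stability theory of the GP interface concerns the one-dimensional wall at rest [11,12]. To our knowledge, no exact criterion has been given for a sheared interface of finite thickness.

In this paper, we obtain such a criterion (Theorem 1). It is necessary and sufficient, and it shows that the flow never restabilizes at higher velocity. For symmetric mixtures we also obtain the growth rate (Theorem 2), prove that the threshold is sharp for the nonlinear equation in a channel (Theorems 3 and 4), and derive the number, charge and early motion of the vortices at a free interface (Theorem 5).

The main observation is that, in suitable variables, the BdG operator couples its four components along a chain. Its lowest eigenfunction is then nodeless whatever the flow. We combine this with three known ideas: a real frequency shift that makes an eigenvalue problem definite [13], instability through the collision of waves of opposite energy [14], and bifurcation from a simple zero mode at a critical wave number [15].

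## II. SHEAR-FLOW STATE IN TWO-COMPONENT CONDENSATES

We set $\hbar=1$ and take $x\in\mathbb R$, $y\in I$. The condensates have masses $m_j$, smooth potentials $U_j(y)$ and couplings $g_{jl}=g_{lj}>0$. We write their wave functions as $\Psi_j=\Phi_j\exp[im_jV_jx-i(\mu_j+m_jV_j^2/2)t]$. The GP equations become

$$
i(\partial_t+V_j\partial_x)\Phi_j=\Big(-\frac{\nabla^2}{2m_j}+U_j-\mu_j+\sum_l g_{jl}|\Phi_l|^2\Big)\Phi_j .\tag{1}
$$

A shear-flow state is a solution $\Phi_j=\psi_j(y)>0$. Its profile does not depend on the velocities, and we take $V_{\rm r}=V_1-V_2>0$. Define

$$
B_j^0=-\frac{\partial_y^2}{2m_j}+U_j-\mu_j+\sum_l g_{jl}\psi_l^2,\qquad A_j^0=B_j^0+2g_{jj}\psi_j^2,
$$

$$
W=2g_{12}\psi_1\psi_2,\qquad A^0=\begin{pmatrix}A_1^0&-W\\-W&A_2^0\end{pmatrix}.
$$

Since $B_j^0\psi_j=0$ and $\psi_j>0$, we have $B_j^0\ge0$. We assume $A^0\ge0$, which says that the profile is stable at rest. We treat two geometries.

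*Confined system.* There are two cases:

- $I$ is bounded, with Dirichlet or Neumann walls. We call this a channel.
- $I=\mathbb R$, $W$ is bounded, the potentials in $B_j^0$ are bounded below, and those in $A_j^0$ tend to $+\infty$.

The second case covers harmonic traps. It also covers the potentials $U_1=-U_2=fy$ of Ref. [4], with Thomas-Fermi densities at large $|y|$. For these, $\varphi=(-\psi_1',\psi_2')$ obeys $A^0\varphi=f(\psi_1,\psi_2)$, so a monotone profile has a positive supersolution and satisfies $A^0\ge0$. In a confined system we regard the profile as given, and we do not require immiscibility.

*Free interface.* Here $I=\mathbb R$, $U_j=0$ and $\beta=g_{12}/\sqrt{g_{11}g_{22}}>1$. The bulk densities $\bar n_j=\mu_j/g_{jj}$ satisfy the pressure balance $\mu_1\bar n_1=\mu_2\bar n_2$. Alama *et al.* [11] proved that there is a profile with the following properties:

- $(\psi_1^2,\psi_2^2)$ tends exponentially to $(\bar n_1,0)$ as $y\to-\infty$ and to $(0,\bar n_2)$ as $y\to+\infty$.
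- Both components of $\varphi=(-\psi_1',\psi_2')$ are positive.
- $A^0\ge0$ and $A^0\varphi=0$.

Unequal masses reduce to their setting on dividing $\psi_j$ by $\sqrt{2m_j}$.

We call a mixture *symmetric* if the two components have the same $m$, $g_{jj}=g$ and $\mu$, with $U_2(y)=U_1(-y)$ and $\psi_2(y)=\psi_1(-y)$. This is the case studied in Ref. [4]. For such parameters the free profile can be chosen symmetric [11].

## III. LINEAR STABILITY ANALYSIS

### A. Hydrodynamic model

We first recall the sharp-interface result [3,4]. With mass densities $\rho_j$, tension $\alpha$ and restoring force $F$, the wave number $k$ is unstable when

$$
V_{\rm r}^2>\Big(\frac1{\rho_1}+\frac1{\rho_2}\Big)\frac{F+\alpha k^2}{k}.\tag{2}
$$

The right side is a stiffness multiplied by a sum of inverse inertias. We shall see that this structure survives in the exact problem.

### B. Bogoliubov-de Gennes model

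For $k>0$ we write the perturbation as

$$
{\rm Re}\,\delta\Phi_j=(-1)^{j-1}{\rm Re}\big[a_j(y)e^{i(kx-\omega t)}\big],\qquad {\rm Im}\,\delta\Phi_j={\rm Re}\big[ib_j(y)e^{i(kx-\omega t)}\big].
$$

Put $s_j=k^2/2m_j$, $A_j=A_j^0+s_j$, $B_j=B_j^0+s_j$ and $A=A^0+{\rm diag}(s_1,s_2)$. Introduce the Doppler-shifted frequencies

$$
\Omega_1=kV_1-\omega,\qquad \Omega_2=\omega-kV_2,\qquad \Omega_1+\Omega_2=kV_{\rm r}.
$$

Linearizing Eq. (1) gives the BdG equations $Hz=0$, where

$$
H=\begin{pmatrix}B_1&-\Omega_1&0&0\\-\Omega_1&A_1&-W&0\\0&-W&A_2&-\Omega_2\\0&0&-\Omega_2&B_2\end{pmatrix},\qquad z=\begin{pmatrix}b_1\\a_1\\a_2\\b_2\end{pmatrix}.\tag{3}
$$

We write $H(\Omega_1,\Omega_2)$ or $H(\omega)$ as convenient. Note that $H(\omega)=H(\omega')+(\omega-\omega')J$, where $Jz=(a_1,b_1,-b_2,-a_2)^T$ and $J^2=1$. The flow is *dynamically unstable* if Eq. (3) has a nonzero square-integrable solution with ${\rm Im}\,\omega>0$ for some $k$. Brackets and norms refer to $L^2(I)$.

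For real $\Omega_j$, let $\lambda(\Omega_1,\Omega_2)$ be the bottom of the spectrum of the self-adjoint operator $H$. It is continuous and concave. It is even in each $\Omega_j$, as one sees by reversing the sign of $b_j$. Also $\lambda(0,0)\ge\min_j s_j>0$. Hence

$$
K_k=\{(\Omega_1,\Omega_2):H\ge0\}
$$

is a closed convex neighborhood of the origin, symmetric about both axes. Completing the square in $b_j$ shows that it consists of the points at which

$$
\langle a,Aa\rangle\ge\Omega_1^2M_1+\Omega_2^2M_2\quad\text{for all }a,\qquad M_j=\langle a_j,B_j^{-1}a_j\rangle .\tag{4}
$$

In particular $K_k$ is bounded. We define

$$
V_{\rm c}(k)=\frac1k\max_{K_k}(\Omega_1+\Omega_2),\qquad \Lambda=\max_{\omega\in\mathbb R}\lambda(kV_1-\omega,\omega-kV_2).
$$

The second maximum is attained at a point with $\Omega_1,\Omega_2\ge0$, and we always choose such a point. The function $\Lambda$ is continuous in $(k,V_{\rm r})$ and has the sign of $V_{\rm c}(k)-V_{\rm r}$. At $\Omega_j=s_j$,

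$$
\langle z,Hz\rangle=\langle a,A^0a\rangle+\sum_j\big(\langle b_j,B_j^0b_j\rangle+s_j\|a_j-b_j\|^2\big)\ge0.\tag{5}
$$

Therefore

$$
V_{\rm c}(k)\ge k/2m_{\rm r},\qquad 1/m_{\rm r}=1/m_1+1/m_2 .\tag{6}
$$

**Lemma 1.** *Let $\Omega_j\ge0$, and suppose that $\lambda<\min_j s_j$ is an eigenvalue of $H$. Then it is simple. Its eigenvector can be chosen with $a_1,a_2>0$, and with $b_j>0$ if $\Omega_j>0$. If $\Omega_j=0$, then $b_j=0$.*

*Proof.* If $\Omega_j=0$, then $(B_j-\lambda)b_j=0$, so $b_j=0$ and we discard this component. The remaining components form a chain with strictly negative couplings. Replacing each component of a real eigenvector by its modulus does not raise $\langle z,Hz\rangle$, so it gives another eigenvector.

If a component of this nonnegative solution vanishes at an interior point, the strong maximum principle makes it vanish identically. Its equation then forces its neighbors in the chain to vanish, and so on along the chain. Thus no component of a real eigenvector has an interior zero. Two independent eigenvectors could be combined to produce such a zero, so the eigenvalue is simple. ∎

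**Lemma 2.** *Suppose that $\Lambda=0$, with the maximum attained at $\omega_*$. Then $\Omega_1,\Omega_2>0$ there, and zero is a simple isolated eigenvalue of $H(\omega_*)$. Its positive eigenvector satisfies $\langle a_1,b_1\rangle=\langle a_2,b_2\rangle$, and $\partial_\omega^2\lambda<0$ at $\omega_*$.*

*Proof.* In a confined system the form domain of $A$ is compactly embedded in $L^2$. Every off-diagonal term in $\langle z,Hz\rangle$ contains a factor $a_j$ and is therefore relatively form compact. So the essential spectrum of $H$ lies in $[\min_j s_j,\infty)$, and zero is an isolated eigenvalue. For the free interface, isolation is proved in Sec. III D.

By Lemma 1 the eigenvalue is simple, and hence analytic in the parameters [16]. At the maximum, with $\|z\|=1$,

$$
0=\partial_\omega\lambda=\langle z,Jz\rangle=2\langle a_1,b_1\rangle-2\langle a_2,b_2\rangle .
$$

At least one $\Omega_j$ is positive, so Lemma 1 shows that both are. The vector $Jz$ is nonzero and orthogonal to $z$. Second-order perturbation theory then gives $\partial_\omega^2\lambda=-2\langle Jz,H^{-1}Jz\rangle<0$, with the inverse taken on $z^\perp$. ∎

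### C. Dynamic instability

**Theorem 1.** *For a confined system or a free interface,*

$$
k^2V_{\rm c}(k)^2=\min_{a_1,a_2\ne0}\ \langle a,Aa\rangle\Big(\frac1{M_1}+\frac1{M_2}\Big).\tag{7}
$$

*(i) If $V_{\rm r}\le V_{\rm c}(k)$, every eigenfrequency at wave number $k$ is real.*

*(ii) Each $k>0$ is unstable for all $V_{\rm r}$ slightly above $V_{\rm c}(k)$.*

*(iii) Let $V_{\rm D}=\inf_{k>0}V_{\rm c}(k)$ and $V_{\rm r}>V_{\rm D}$. Then $k_+=\sup\{k:V_{\rm c}(k)<V_{\rm r}\}$ is finite, and all $k$ in some interval $(k_+-\delta,k_+)$ are unstable.*

*Thus the flow is dynamically unstable if and only if $V_{\rm r}>V_{\rm D}$.*

*Proof.* On $K_k$, Eq. (4) and the Cauchy-Schwarz inequality give

$$
(\Omega_1+\Omega_2)^2\le\Big(\sum_j\Omega_j^2M_j\Big)\sum_jM_j^{-1}\le\langle a,Aa\rangle\sum_jM_j^{-1}.
$$

At $V_{\rm r}=V_{\rm c}(k)$, take the zero mode of Lemma 2. It has $b_j=\Omega_jB_j^{-1}a_j$, so $\Omega_1M_1=\Omega_2M_2$, and it gives equality in Eq. (4). Both inequalities are then equalities, which proves Eq. (7).

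For (i), choose a real $\omega_*$ with $H(\omega_*)\ge0$. If $H(\omega)z=0$, then

$$
\langle z,H(\omega_*)z\rangle+(\omega-\omega_*)\langle z,Jz\rangle=0 .
$$

For nonreal $\omega$ both brackets must vanish. Hence $H(\omega_*)z=0$, so $Jz=0$ and $z=0$. The same argument with $\omega_*=0$ applies at $k=0$.

Now take a point $(k,V_{\rm r})$ at which $\Lambda=0$. By Lemma 2, $\lambda$ extends to an analytic function of complex $\omega$ and of $(k,V_{\rm r})$ near this point, and it remains an eigenvalue of $H$. Its nondegenerate critical point continues to a real analytic function $\omega_*(k,V_{\rm r})$. By concavity the critical value is $\Lambda$, which is therefore analytic too. The analytic Morse lemma gives

$$
\lambda=\Lambda-\chi^2,\qquad \chi=\sqrt d\,(\omega-\omega_*)+O\big((\omega-\omega_*)^2\big),\qquad d=-\tfrac12\partial_\omega^2\lambda>0 .
$$

Wherever $\Lambda$ is small and negative, $\lambda$ thus vanishes at

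$$
\omega=\omega_*\pm i\sqrt{|\Lambda|/d}+O(|\Lambda|).\tag{8}
$$

The corresponding eigenvectors solve Eq. (3). This proves (ii).

For (iii), the set $\{k:\Lambda<0\}$ is open and nonempty, and it is bounded by Eq. (6). Hence $\Lambda=0$ at $k_+$, and $k_+$ is a limit from below of points with $\Lambda<0$. By analyticity $\Lambda<0$ on an interval $(k_+-\delta,k_+)$, where Eq. (8) applies. ∎

Equation (7) is the exact counterpart of Eq. (2). The stiffness $\langle a,Aa\rangle$ replaces $(F+\alpha k^2)/2$, and the inertia $M_j$ replaces $\rho_j/2k$. Since

$$
M_j=\max_b\frac{|\langle a_j,b\rangle|^2}{\langle b,B_jb\rangle},\tag{9}
$$

any trial functions $a_j,b_j$ give a rigorous upper bound on $V_{\rm D}$. For a lower bound, let $E_0$ be the bottom of the spectrum of $A^0$. Using $M_j\le\|a_j\|^2/s_j$ in Eq. (7), we find

$$
V_{\rm D}\ge\sqrt{E_0/2}\,\big(m_1^{-1/2}+m_2^{-1/2}\big).
$$

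### D. Free interface

For the free interface, the zero mode could in principle merge with the continuum of bulk excitations. We now exclude this, which completes the proof of Lemma 2.

Let $\Delta_j=(\beta-1)\mu_j$. Far from the interface, the pair $(a_j,b_j)$ sees the potential matrices

$$
\begin{pmatrix}s_j+2\mu_j&-\Omega_j\\-\Omega_j&s_j\end{pmatrix},\qquad\begin{pmatrix}s_j+\Delta_j&-\Omega_j\\-\Omega_j&s_j+\Delta_j\end{pmatrix}
$$

in its own bulk and in the other bulk, respectively. The essential spectrum of $H$ starts at the smallest eigenvalue of these four matrices. It is strictly positive exactly when, for both $j$,

$$
|\Omega_j|<e_j=\min\Big\{\sqrt{s_j(s_j+2\mu_j)},\ s_j+\Delta_j\Big\}.
$$

At the maximizing point of Lemma 2 we have $0\le\Omega_j\le e_j$. We must rule out equality.

*Step 1: $\Omega_j=\sqrt{s_j(s_j+2\mu_j)}$ is impossible.* Take $b_j=\psi_je^{-\epsilon|y|}$ and $a_j=\theta b_j$ with $\theta=\Omega_j/(s_j+2\mu_j)$, and set the other pair to zero. We have $\langle b_j,B_j^0b_j\rangle=\epsilon^2\|b_j\|^2/2m_j=O(\epsilon)$. Therefore

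$$
\langle z,Hz\rangle=\big[\theta^2(s_j+2\mu_j)-2\theta\Omega_j+s_j\big]\|b_j\|^2-2g_{jj}\theta^2\!\int(\bar n_j-\psi_j^2)\,b_j^2\,dy+O(\epsilon).
$$

The square bracket vanishes, and the integral has a positive limit as $\epsilon\to0$. This contradicts $H\ge0$.

*Step 2: $\Omega_j=s_j+\Delta_j$ cannot hold for both $j$.* From $A^0\varphi=0$ and $\psi_j^2<\bar n_j$ we obtain

$$
\begin{aligned}
\sum_j\langle\varphi_j,B_j^0\varphi_j\rangle&=\int\Big(4g_{12}\psi_1\psi_2\varphi_1\varphi_2-2\sum_jg_{jj}\psi_j^2\varphi_j^2\Big)dy\\
&\le4(\beta-1)\sqrt{g_{11}g_{22}}\int\psi_1\psi_2\varphi_1\varphi_2\,dy\\
&<4\sqrt{\Delta_1\Delta_2}\int\varphi_1\varphi_2\,dy\le2\sum_j\Delta_j\|\varphi_j\|^2 .
\end{aligned}\tag{10}
$$

At the stated $\Omega_j$, the trial vector $a_j=b_j=\varphi_j$ makes $\langle z,Hz\rangle$ equal to the first member of Eq. (10) minus the last. This is negative.

*Step 3: the remaining case.* Suppose that $\Omega_1=s_1+\Delta_1=e_1$ and $\Omega_2<e_2$; the opposite case is analogous. For small $\epsilon>0$, the operator $H(\omega_*+\epsilon)$ has positive essential spectrum, while its spectral bottom satisfies $\lambda_\epsilon\le0$. It therefore has a positive normalized ground state $z_\epsilon$.

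Concavity gives $\partial_\omega\lambda\le0$, that is, $\langle a_1,b_1\rangle\le\langle a_2,b_2\rangle$. Also

$$
2\sum_j\Omega_j\langle a_j,b_j\rangle=\langle z_\epsilon,H(0,0)z_\epsilon\rangle-\lambda_\epsilon\ge\min_j s_j .
$$

So the norm of the pair $(a_2,b_2)$ stays bounded away from zero.

The vectors $z_\epsilon$ are bounded in $H^1$. Suppose that a sequence of them tends weakly to zero as $\epsilon\to0$, and hence locally to zero in $L^2$. By the last two rows of Eq. (3), the quadratic form of the lower right $2\times2$ block equals

$$
\lambda_\epsilon\big(\|a_2\|^2+\|b_2\|^2\big)+\int Wa_1a_2\,dy,
$$

which tends to zero. But the potential matrix of this block is uniformly positive outside a bounded interval, because $\Omega_2<e_2$. The form therefore stays bounded away from zero, a contradiction.

A subsequence thus converges weakly to a nonzero $z\ge0$ in $H^1$ with $H(\omega_*)z=0$. By Lemma 1, $u=a_1+b_1>0$. Adding the first two rows of Eq. (3) gives

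$$
(B_1-\Omega_1)u=-2g_{11}\psi_1^2a_1+Wa_2\ge-2g_{11}\psi_1^2u .\tag{11}
$$

Since $\Omega_1=s_1+\Delta_1$, this implies $u''\le qu$ for large $y$, with $q>0$ exponentially small. Both $u$ and $u'$ vanish at infinity. Integrating twice,

$$
\sup_{y\ge Y}u\le\Big(\int_Y^\infty(y-Y)\,q\,dy\Big)\sup_{y\ge Y}u .
$$

This is impossible for large $Y$. Hence $\Omega_j<e_j$ for both $j$, and Lemma 2 is proved. ∎

**Corollary 1.** *A free interface is dynamically unstable for every $V_{\rm r}>0$, for all masses and all $\beta>1$. Moreover,*

$$
\frac{k}{2m_{\rm r}}<V_{\rm c}(k)<\frac{k}{2m_{\rm r}}+\frac{\Delta_1+\Delta_2}{k},\tag{12}
$$

*so that $k_+=2m_{\rm r}V_{\rm r}-O(1/V_{\rm r})$ at large velocity.*

*Proof.* Use $a=\varphi$ and $b_j=\psi_je^{-k|y|}$ in Eqs. (7) and (9). The tension is $\alpha=\sum_j\|\psi_j'\|^2/m_j$, and $\langle\varphi,A\varphi\rangle=\alpha k^2/2$. As $k\to0$, $\langle\varphi_j,b_j\rangle\to\bar n_j/2$ and $\langle b_j,B_jb_j\rangle\sim k\bar n_j/2m_j$. With $\rho_j=m_j\bar n_j$ this gives

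$$
V_{\rm c}(k)^2\le\big(\rho_1^{-1}+\rho_2^{-1}\big)\,\alpha k\,[1+o(1)].
$$

Thus $V_{\rm D}=0$.

The upper bound in Eq. (12) follows from $\Omega_j<s_j+\Delta_j$. If the lower bound were an equality, Lemma 2 would give a zero mode at $\Omega_j=s_j$. By Eq. (5) it would satisfy $B_1^0b_1=0$. Then $b_1\propto\psi_1$, which is not square integrable. ∎

In contrast to the classical sheet [1], the quantum interface thus has growing two-dimensional modes at every Mach number. The linear law for $k_+$ is consistent with the scaling found numerically in Refs. [5,7].

### E. Symmetric mixtures

We use the frame $V_1=-V_2=V=V_{\rm r}/2$ and write $s=s_j$ and $H_*=H(kV,kV)$. Let $\omega_0(k)^2\le\omega_1(k)^2$ be the first two min-max values of $\langle a,Aa\rangle/(M_1+M_2)$. Then $\omega_0$ is the lowest BdG frequency of the interface *at rest*, and $\omega_1$ is the next frequency or the continuum edge.

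**Theorem 2.** *For a symmetric mixture,*

$$
V_{\rm c}(k)=\frac{2\omega_0(k)}{k},\qquad V_{\rm D}=2\inf_{k>0}\frac{\omega_0(k)}{k}.\tag{13}
$$

*If*

$$
\omega_0(k)<kV<\omega_1(k),\tag{14}
$$

*there is exactly one growing mode at wave number $k$. Its frequency is purely imaginary, $\omega=i\Gamma$, with*

$$
\Gamma^2=\max_{Rz=z}\frac{-\langle z,H_*z\rangle}{\langle Jz,H_*^{-1}Jz\rangle},\qquad (Rz)(y)=(b_2,a_2,a_1,b_1)^T(-y).\tag{15}
$$

*Proof.* The convex set $K_k$ is symmetric under $\Omega_1\leftrightarrow\Omega_2$, so $\Omega_1+\Omega_2$ attains its maximum on the diagonal. Equation (4) then gives Eq. (13).

Completing the square as in Eq. (4) shows that condition (14) has the following meaning: $H_*$ has one negative eigenvalue, and the rest of its spectrum lies above some $c>0$. The reflection $R$ commutes with $H_*$ and anticommutes with $J$. Let $H_\pm$ be the restrictions of $H_*$ to $R=\pm1$. The negative mode is nodeless and hence even, so $H_-\ge c$.

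For $z=z_++z_-$, the equation $(H_*+i\Gamma J)z=0$ is equivalent to

$$
z_-=-i\Gamma H_-^{-1}Jz_+,\qquad T_\Gamma z_+\equiv\big(H_++\Gamma^2JH_-^{-1}J\big)z_+=0 .
$$

The form $T_\Gamma$ increases strictly with $\Gamma$. It has at most one eigenvalue below $c$, and $T_0$ has a negative one.

This eigenvalue cannot stay nonpositive as $\Gamma\to\infty$. If it did, the normalized eigenvectors would satisfy $\langle Jz_+,H_-^{-1}Jz_+\rangle\to0$ and would tend weakly to zero. Their overlap with the negative mode of $H_+$ would vanish, giving $\liminf\langle z_+,H_+z_+\rangle\ge c$, a contradiction. So the eigenvalue crosses zero at a unique $\Gamma>0$, which is given by Eq. (15).

For uniqueness, let $z,z'$ be modes with frequencies $\omega,\omega'$ in the upper half-plane. Then

$$
\langle z',H_*z\rangle=-\omega\langle z',Jz\rangle=-\bar\omega'\langle z',Jz\rangle,
$$

so all three expressions vanish. The form $H_*$ therefore vanishes on the span of the growing modes. Since it is positive on a subspace of codimension one, this span is one-dimensional. ∎

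By Lemma 2, condition (14) holds just below $k_+$ for every $V_{\rm r}>V_{\rm D}$.

If $E_1$ is the second min-max level of $A^0$, then $\omega_1^2\ge s(E_1+s)$. So for $V_{\rm r}^2\le2E_1/m$ the phase diagram is complete: $k$ is unstable if and only if $V_{\rm r}>2\omega_0(k)/k$.

For example, the free interface with $\beta=3$ has $\psi_{1,2}=(1\mp\tanh y)/2$ in units $m=g=\mu=1$. There $A^0$ splits into $-\frac12\partial_y^2+2$ and $-\frac12\partial_y^2+2-3\,{\rm sech}^2y$. Hence $E_1=3/2$, and the diagram is complete up to $\sqrt3$ times the sound velocity.

### F. Landau instability

In the frame of the container, the second-order energy at wave number $k$ is proportional to $\langle z,H(\omega=0)z\rangle$. The flow is Landau unstable when this form takes negative values, that is, when $(kV_1,kV_2)\notin K_k$ for some $k$. Let $V_{{\rm L}j}$ be the threshold when only component $j$ moves.

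**Corollary 2.** *For any mixture, $V_{\rm D}^2\ge V_{\rm L1}^2+V_{\rm L2}^2$. For a symmetric mixture, where $V_{\rm L1}=V_{\rm L2}=V_{\rm L}$,*

$$
\sqrt2\,V_{\rm L}\le V_{\rm D}\le2V_{\rm L}.
$$

*Proof.* Condition (4) is convex in $(\Omega_1^2,\Omega_2^2)$. So $K_k$ contains the ellipse with semiaxes $kV_{\rm L1}$ and $kV_{\rm L2}$, on which $\Omega_1+\Omega_2$ reaches $k(V_{\rm L1}^2+V_{\rm L2}^2)^{1/2}$. In the symmetric case $(\omega_0,\omega_0)\in K_k$ implies $(\omega_0,0)\in K_k$, so $V_{\rm L}\ge V_{\rm D}/2$. ∎

The hydrodynamic model gives $V_{\rm D}=\sqrt2\,V_{\rm L}$. Finite thickness and compressibility can therefore only increase this ratio.

## IV. NONLINEAR DYNAMICS

In this section the mixture is symmetric, $m=g=\mu=1$, and $V_1=-V_2=V$. The functions $\Phi_j$ are periodic in $x$.

### A. Stability below the threshold

**Theorem 3.** *In a channel with $V_{\rm r}<V_{\rm D}$, the shear-flow state is nonlinearly stable for every period. That is, an $H^2$ solution that starts sufficiently close to $\psi$ in $H^1$ stays as close as we wish to the set $\{(e^{i\theta_1}\psi_1,e^{i\theta_2}\psi_2)\}$ for all time.*

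*Proof.* Such solutions are global by the argument of Ref. [17]. They conserve

$$
\mathcal F=\int\Big\{\sum_j\Big[\tfrac12|\nabla\Phi_j|^2+(U_j-1)|\Phi_j|^2-iV_j\bar\Phi_j\partial_x\Phi_j\Big]+\tfrac12\sum_{j,l}g_{jl}|\Phi_j|^2|\Phi_l|^2\Big\}dx\,dy,
$$

for which $\psi$ is a critical point. On each nonzero Fourier harmonic the Hessian of $\mathcal F$ is given by $H_*$, which is positive by Eq. (13). On the zeroth harmonic it is $A^0\oplus B_1^0\oplus B_2^0$.

Here $A^0>0$. Otherwise its positive null vector, together with $b_j=\psi_j$ in Eqs. (7) and (9), would give $V_{\rm c}(k)=O(k)$ and $V_{\rm D}=0$.

The Hessian thus has compact resolvent, is nonnegative, and vanishes only on the two phase modes. Choose the phases so that the perturbation is orthogonal to these modes. If $D$ is its $H^1$ norm, the Sobolev inequality gives $\mathcal F-\mathcal F[\psi]\ge cD^2-C_0D^3$ for small $D$. Conservation of $\mathcal F$ and continuity in time then keep $D$ small. ∎

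### B. Dynamic KHI

**Theorem 4.** *Consider a channel or a free interface with $V_{\rm r}>V_{\rm D}$. Let $k>k_+/2$ satisfy condition (14), as all $k$ just below $k_+$ do. Then Eq. (1) has an exact solution of period $2\pi/k$,*

$$
\Phi=\psi+\sum_{n\ge1}e^{n\Gamma t}w_n(x,y),\qquad t\le t_0 .\tag{16}
$$

*Here $e^{\Gamma t}w_1$ is the growing mode, and $w_n$ contains only harmonics $e^{ilkx}$ with $|l|\le n$. In particular, the shear-flow state is nonlinearly unstable.*

Expansions of this kind go back to Lyapunov and were used for fluid instabilities by Grenier [18]. The present one converges.

*Proof.* Let $X$ be $H^3$ for the free interface, or $H^2$ with the wall conditions for a channel. In both cases $X$ is an algebra. For $w=\Phi-\psi$, Eq. (1) reads $\partial_tw=\mathcal Lw+N(w)$, where $N$ has quadratic and cubic terms.

The operator $\mathcal L$ is a bounded perturbation of a skew-adjoint operator on $X$, for a suitable equivalent norm. Hence $\|(n\Gamma-\mathcal L)^{-1}\|\le C_0/n$ for large $n$.

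For the remaining $n\ge2$ we work on each harmonic separately. There $n\Gamma-\mathcal L$ is Fredholm of index zero. In a channel this follows from compactness of the resolvent. For the free interface, the Fredholm property holds throughout the right half-plane because the bulk frequencies are real, and the index is zero by the estimate just given.

The operator is also injective. Harmonics with $l=0$ or $|l|\ge2$ have no growing modes, by Theorem 1(i) and $2k>k_+$. For $|l|=1$ the only growth rate is $\Gamma$. So the bound $C_0/n$ holds for all $n\ge2$ on the harmonics $|l|\le n$.

Sequences $(w_n)$ with this restriction on the harmonics form an algebra under the Cauchy product, with norm $\sum_n\|w_n\|_X$. For small $\delta$, the map

$$
r_n\mapsto(n\Gamma-\mathcal L)^{-1}\big[N(\delta w_1+r)\big]_n,\qquad n\ge2,
$$

is a contraction on a ball of radius $O(\delta^2)$. Its fixed point satisfies $\sum_n n\|r_n\|_X<\infty$, so the series can be differentiated in time and solves Eq. (1) for $t\le0$. A shift of time absorbs $\delta$.

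The solution tends to $\psi$ as $t\to-\infty$ and has a nonzero first harmonic at a finite time. This proves instability. ∎

### C. Formation of quantized vortices

We now take the free interface. Choose $z_+$ real in Theorem 2, so that $Rz=\bar z$. The growing mode then has the symmetry

$$
\Phi_2(x,y)=\Phi_1(\pi/k-x,-y).
$$

This is a symmetry of Eq. (1), so the solution (16) inherits it, and it suffices to study $\Phi_1$.

As $y\to+\infty$, $\psi_1$ decays as $e^{-\kappa y}$ with $\kappa^2=2(\beta-1)$. Define

$$
\kappa_{nl}=\big(\kappa^2+l^2k^2-2Vlk-2in\Gamma\big)^{1/2},\quad{\rm Re}\,\kappa_{nl}>0,\qquad\kappa-\kappa_{11}=\sigma+i\tau .
$$

The coefficient of $e^{\Gamma t-ikx}$ in $\Phi_1$ is $f_{11}=(\bar a_1+\bar b_1)/2$. When $\sigma>0$, the proof below shows that the limit

$$
C=\lim_{y\to\infty}e^{-(\sigma+i\tau)y}f_{11}/\psi_1
$$

exists.

**Theorem 5.** *In the setting of Theorem 4, suppose that $0<\sigma<k$ and $C\ne0$. These conditions hold for every $\beta>1$ and $V>0$ when $k$ is just below $k_+$. Put*

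$$
y_{\rm v}(t)=-\frac{\Gamma t+\ln|C|}{\sigma},\qquad kx_{\rm v}(t)=\pi+\arg C+\tau y_{\rm v}(t).
$$

*For every fixed $Y>0$, as $t\to-\infty$,*

$$
\Phi_1/\psi_1=1+Ce^{\Gamma t+(\sigma+i\tau)y-ikx}+o(1),\tag{17}
$$

*uniformly with first derivatives in $y\le y_{\rm v}(t)+Y$. In this region $\Psi_1$ has exactly one zero per wavelength. The zero lies at $(x_{\rm v},y_{\rm v})+o(1)$ and is a vortex of circulation $+2\pi$.*

*Proof.* Write $\Phi_1=\sum_{n\ge0}\sum_{|l|\le n}f_{nl}(y)e^{n\Gamma t-ilkx}$ with $f_{00}=\psi_1$. Expand $P=|\Phi_1|^2+\beta(|\Phi_2|^2-1)$ in the same way. All $P_{nl}$ are bounded, and $P_{00}$ decays exponentially as $y\to+\infty$. Equation (1) gives

$$
-f_{nl}''+(\kappa_{nl}^2+2P_{00})f_{nl}=-2\sum_{n'<n}\sum_{l'}P_{n-n',\,l-l'}f_{n'l'} .\tag{18}
$$

We use the standard decay estimate obtained from the kernel $e^{-\kappa_{nl}|y-y'|}/2\kappa_{nl}$. If the right side is $O(e^{-\theta y})$, a bounded solution and its derivative are $O(e^{-\theta'y})$ for every $\theta'<\min(\theta,{\rm Re}\,\kappa_{nl})$. If $\theta>{\rm Re}\,\kappa_{nl}$, the solution is a constant multiple of $e^{-\kappa_{nl}y}$ up to a remainder that decays at a strictly faster rate.

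*First order.* For $n=1$ the right side of Eq. (18) is $O(e^{-\kappa y})$. Also $f_{10}=0$ and ${\rm Re}\,\kappa_{1,-1}>\kappa$. Hence the limit $C$ exists. For some $\sigma'<\sigma$, the first-order contribution to $\Phi_1/\psi_1$ is the exponential in Eq. (17) plus $O(e^{\Gamma t+\sigma'y})$.

*Higher orders.* We claim that

$$
{\rm Re}\,\kappa_{nl}>\kappa-n\sigma\qquad(n\ge2,\ |l|\le n).\tag{19}
$$

For $l\le0$ the left side is at least $\kappa$. For $l\ge1$ it is at least ${\rm Re}\,\kappa_{ll}$, which settles $l=1$.

For $l\ge2$, put $p=\kappa-l(\sigma+i\tau)$. It suffices to show ${\rm Re}\,\kappa_{ll}>{\rm Re}\,p$, and we may assume ${\rm Re}\,p>0$. The definition of $\sigma+i\tau$ gives

$$
\kappa_{ll}^2=p^2+(l^2-l)h,\qquad h=k^2-(\sigma+i\tau)^2 .
$$

Since $0<\sigma<k$,

$$
{\rm Re}(h\bar p)=(k^2-\sigma^2+\tau^2)\,{\rm Re}\,p+2l\sigma\tau^2>0 .
$$

The function $({\rm Re}\sqrt\zeta)^2=(|\zeta|+{\rm Re}\,\zeta)/2$ is convex. Its derivative at $\zeta=p^2$ in the direction $h$ is ${\rm Re}\,p\;{\rm Re}(h\bar p)/|p|^2>0$. Thus ${\rm Re}\,\kappa_{ll}>{\rm Re}\,p$, and Eq. (19) follows.

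Fix an integer $n_*>\kappa/\sigma$. Increase $\sigma'<\sigma$ until $\sigma'>\sigma/2$ and Eq. (19) holds with $\sigma'$ in place of $\sigma$ for $2\le n\le n_*$. Induction in Eq. (18) then gives $f_{nl}/\psi_1=O(e^{n\sigma'y})$ for these $n$.

On $0\le y\le y_{\rm v}+Y$ the quantity $e^{\Gamma t+\sigma y}$ is bounded, so $e^{\Gamma t+\sigma'y}\to0$ uniformly. All the error terms so far therefore tend to zero. The rest of the series is $O(e^{(n_*+1)\Gamma t})$ in $H^3\subset C^1$. After division by $\psi_1$ it is $O(e^{(n_*+1-\kappa/\sigma)\Gamma t})$, which also tends to zero. The same bounds hold for first derivatives. For $y\le0$, $\psi_1$ is bounded below and $w\to0$ in $C^1$. This proves Eq. (17).

The explicit part of Eq. (17) has one nondegenerate zero per period, which persists uniquely under a perturbation that is small in $C^1$. Over one period the phase of $\Phi_1$ winds by $0$ below the zero and by $-2\pi$ above it. The counterclockwise circulation is therefore $+2\pi$.

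*The conditions near $k_+$.* At $k=k_+$ we have $\Gamma=0$ and $V=V_{\rm c}(k)/2$. Equation (12) gives $0<\kappa_{11}<\kappa$, so $0<\sigma<\kappa$. If $k\ge\kappa$, then $\sigma<k$.

If $k<\kappa$, use $a_j=b_j=\varphi_j$ in Eqs. (7) and (9). With Eq. (10) this gives $k^2V^2\le s(s+\kappa^2)$, so $V^2\le(k^2+2\kappa^2)/4<\kappa^2$. Then $\kappa_{11}^2>(\kappa-k)^2$, and again $\sigma<k$.

By Eq. (11), $f_{11}=u/2$ is a positive supersolution of a Schrödinger equation whose decaying solution behaves as $e^{-\kappa_{11}y}$. The comparison principle gives $C>0$.

Finally, the mode depends continuously on $k\le k_+$ by the proof of Theorem 1, and the decay estimates are locally uniform in $k$. Hence $\sigma$ and $C$ are continuous, and the conditions persist just below $k_+$. ∎

The inequality $0<\sigma<k$ in fact holds for every mode (15) when $V_{\rm r}\le2\sqrt{\beta-1}$. To see this, eliminate $b_j$ from Eq. (3) and take real parts:

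$$
\langle a,Aa\rangle=(k^2V^2-\Gamma^2)(M_1+M_2).
$$

The left side is at least $s^2(M_1+M_2)$, so $\Gamma^2\le k^2V^2-k^4/4$. For these velocities it follows that $\Gamma^2<\kappa^2k(2V-k)$, which is equivalent to $\sigma>0$. The bound $\sigma<k$ follows from $V<\kappa$ as above.

Theorem 5 shows where the vortices come from. They start in the low-density tail of each component, like the "ghost vortices" at the edge of a rotating condensate [19]; related precursors were seen numerically in Ref. [6]. They approach the interface along asymptotically straight lines, with normal velocity $\Gamma/\sigma$.

Near $k_+$, $\tau$ and $\arg C$ are small, and the interface displacement is a positive multiple of $\cos kx$. The vortices of the lower condensate therefore head for the troughs, and those of the upper condensate head for the crests. Both carry the sign of the vorticity of the sheet. This agrees with the six vortices from three wavelengths in the simulation of Ref. [4], which included a weak restoring force.

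## V. CONCLUSIONS

We have found the exact threshold of the dynamic quantum KHI, Eq. (7), without assuming a thin interface or incompressible flow. The flow is unstable at every velocity above this threshold, which vanishes for a free interface. For symmetric mixtures the threshold is twice the Landau velocity of the resting interface, so it can be obtained from the excitation spectrum without preparing any flow. It lies between $\sqrt2$ and $2$ times the thermodynamic threshold, and in a channel it separates nonlinear stability from nonlinear instability.

For the symmetric free interface, exact solutions show that the instability brings in one singly quantized vortex per wavelength in each component. Our proof follows these vortices only while they lie in the low-density tails. The later sawtooth shape, the release of the vortices into the bulk, and the dissipative evolution are not established here. We have also not determined the full set of unstable wave numbers for asymmetric mixtures, or where $kV\ge\omega_1(k)$.
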